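\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.15in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\RR}{\mathbf{R}}
\newcommand{\link}{\operatorname{Link}}
\newcommand{\map}{\operatorname{map}}
\newcommand{\hofiber}{\operatorname{hofiber}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\g}{\gamma}
\newcommand{\e}{\epsilon}

\title{A Point-Pushing Approach to Link Maps and the Cubic Obstruction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{link maps, manifold calculus, linking number, Borromean rings}

\begin{document}

\begin{abstract}
Munson mapped the homotopy fibers of the space of link maps over its linear and
quadratic approximations to cobordism spaces. His second map is built by gluing
nine manifolds with corners, together with their bundle data. We construct it
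instead as the inverse image of the diagonal of $N^3$ under one map, given by a
one-line formula in three isotopies of the ambient manifold $N$. No gluing is
needed, and there is no restriction on $N$, the dimensions or the basepoint. We
also recover the two applications, to the linking number and to the Borromean
rings.
\end{abstract}

\maketitle

\section{Introduction}

Fix a smooth $n$-manifold $N$ and closed smooth manifolds $P_1,\dots,P_k$, with
$\dim P_i=p_i$.

\begin{defn}
A \emph{link map} is a $k$-tuple of smooth maps $f_i\colon P_i\to N$ no two of
whose images meet. These form a subspace $\link(P_1,\dots,P_k;N)$ of
$\prod_i\map(P_i,N)$.
\end{defn}

Link maps of circles were introduced by Milnor \cite{mil}, and Koschorke
\cite{kos} extended Milnor's invariants to spheres of higher dimension. Hatcher
and Quinn \cite{hq} measured intersections by cobordism classes in a space of
paths, and Schneiderman and Teichner \cite{st} studied secondary intersections
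with Whitney disks. Munson \cite{mun} related these ideas to the manifold
calculus \cite{we}, which approximates $\link$ by polynomial functors
$\T_j\link$. The main results of \cite{mun} are the following two theorems. Since
their content lies in what the maps do, we include that in the statements. The
cobordism spaces $C_2$ and $C_3$ are recalled in Section \ref{cob}, and
$\Omega_ZC$ denotes the space of paths in $C$ from $Z$ to the basepoint.

\begin{thm}\label{one}
Every basepoint of $\map(P_1,N)\times\map(P_2,N)$ determines a point $Z$ and a
map
\[
l_2\colon\hofiber\bigl(\link(P_1,P_2;N)\to\map(P_1,N)\times\map(P_2,N)\bigr)
\to\Omega_ZC_2(P_1,P_2;N).
\]
If the basepoint is a link map, the target is $\Omega C_2$. The map $l_2$ takes a
transverse homotopy to its manifold of crossings. For $N=\RR^{p_1+p_2+1}$ it
computes the change in the linking number.
\end{thm}

\begin{thm}\label{two}
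Every basepoint of $\T_2\link(P_1,P_2,P_3;N)$ determines a point $Z$ and a map
\[
l_3\colon\hofiber\bigl(\link(P_1,P_2,P_3;N)\to\T_2\link(P_1,P_2,P_3;N)\bigr)
\to\Omega_ZC_3(P_1,P_2,P_3;N).
\]
If the basepoint is a link map, the target is $\Omega C_3$. The map $l_3$ takes a
transverse path to the inverse image of the diagonal under the map \eqref{phi}
below, a manifold of dimension $p_1+p_2+p_3-2n+3$. For three circles in $\RR^3$,
its value on every path from the unlink to the Borromean rings is $\pm1$.
\end{thm}

The difficulty is in Theorem \ref{two}. In \cite{mun} the obstruction manifold is
the union of six pieces where a component meets a Whitney disk and three where
two Whitney circles meet. One has to smooth this union along its corners, patch
nine bundle isomorphisms coherently, and match nine maps to a space of paths. We
avoid all three steps by moving the whole of $N$. A point of $\T_2\link$ provides,
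for points $y_i=f_i(x_i)$, three isotopies $a_t,b_t,c_t$ of $N$ with
$a_1y_1\ne y_2$, $b_1y_2\ne y_3$ and $c_1y_3\ne y_1$. Isotopies can be composed.
If $\phi_t=b_ta_tc_t$, then the triangle
\[
\bigl(\phi_tc_1^{-1}y_1,\ b_1y_2,\ \phi_sy_3\bigr)\in N^3,\qquad 0\le s\le t\le1,
\]
has its boundary off the diagonal, one side for each of the three inequalities.
After this observation, Theorem \ref{two} follows from the same Pontryagin--Thom
collapse as Theorem \ref{one}.

We claim no novelty for the proof of Theorem \ref{one}. A homotopy-theoretic
version of $l_2$ is due to Klein and Williams \cite[Section 9]{kw1}, and its
connectivity was estimated by Goodwillie and Munson \cite{gm}. The later work
closest to Theorem \ref{two} is that of Munson \cite{mun3} and of Klein and
Williams \cite{kw3}. Both papers construct invariants of all orders and prove
connectivity estimates, which we do not attempt. Their constructions, however,
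assume that $N=\RR^n$ or that all components but one are disjointly embedded.

Our ingredients have precedents. Pushing a point by an isotopy is the idea behind
the Fadell--Neuwirth fibration \cite{fn}. Simplices of ordered parameters occur
in Johnson's work on the derivatives of the identity \cite{joh}, on which
\cite{mun3} is based. For $N=\RR^n$ our manifold becomes the locus where three
vectors have the same direction. For embedding obstructions, that description is
in Arone and Krushkal \cite[Section 6]{ak}, who trace it to a hint of Munson. The
cyclic use of the three flat disks of the Borromean rings appears in Melikhov
\cite{mel}.

Sections \ref{push}, \ref{cob} and \ref{calc} contain standard material on
isotopies, cobordism spaces and $\T_2\link$. Section \ref{quad} proves Theorem
\ref{one}. Theorem \ref{two} is proved in Section \ref{construction}, apart from
the Borromean rings, which are treated in Section \ref{borr}. Section
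\ref{whitney} identifies our manifold with the one in \cite{mun}. That is the only
place where a construction from \cite{mun} is used, and nothing else depends on it.

\subsection{Conventions}

We follow the notation of the arXiv version of \cite{mun}. Thus
$Q=\Omega^\infty\Sigma^\infty$, $T(E;\xi)$ is a Thom space, and equivalences are
weak equivalences. We may assume that $N$ has no boundary, since passing to its
interior changes none of the homotopy types involved. Spaces of smooth maps have
the weak $C^\infty$ topology. Our maps are continuous, and simplicial versions are
obtained by taking singular complexes. The homotopy fiber of an inclusion
$L\subset M$ over $\tau_0$ is the space of paths $\alpha\colon I\to M$ with
$\alpha(0)=\tau_0$ and $\alpha(1)\in L$. We write $P=P_1\times\dots\times P_k$ and
$\Delta=\{(y,\dots,y)\}\subset N^k$. The normal bundle $\nu$ of $\Delta$ is
identified with $(k-1)TN$ by the coordinates $v_1-v_2,\dots,v_{k-1}-v_k$.

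\section{Point-pushing isotopies}\label{push}

\begin{lem}\label{flow}
To each smooth path $\g\colon I\to N$ one can assign an isotopy $g_t$ of $N$ with
$g_0=\mathrm{id}$ and $g_t\g(0)=\g(t)$, in such a way that $g_t^{\pm1}(z)$ is
continuous in $(\g,t,z)$ and smooth in smooth families. If $\g$ is constant then
$g_t=\mathrm{id}$. For $N=\RR^n$ we may take $g_t$ to be translation by
$\g(t)-\g(0)$.
\end{lem}

\begin{proof}
Embed $N$ as a closed submanifold of some $\RR^q$, by the identity if $N=\RR^n$,
and let $\pi_z\colon\RR^q\to T_zN$ be orthogonal projection. Let $g_t$ be the flow
on $N$ of
\[
\dot z=\pi_z\bigl(\dot\g(t)\bigr).
\]
Solutions have bounded speed and $N$ is closed in $\RR^q$, so they exist on all of
$I$, forwards and backwards. The path $\g$ is a solution. Continuity and
smoothness follow from the dependence of solutions on parameters, and the last two
assertions can be read off the equation.
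\end{proof}

\section{Cobordism spaces}\label{cob}

Let $k=2$ or $3$, and let $f\colon P\to N^k$ be the product of the maps $f_i$
underlying the basepoint. Put
\[
E=\{(x,\omega)\mid x\in P,\ \omega\colon I\to N^k,\ \omega(0)=f(x),\
\omega(1)\in\Delta\}.
\]
This is the space $E_{12}$ or $E_{123}$ of \cite{mun}. Pull $TP$ and $\nu$ back to
$E$ using $x$ and $\omega(1)$. Embed $P$ in $\RR^d$ with normal bundle $\mu$, so
that $QT(E;\nu-TP)$ means $\Omega^dQT(E;\nu\oplus\mu)$.

By the Pontryagin--Thom theorem, $QT(E;\nu-TP)$ is equivalent to the simplicial
set of compact manifolds $W$ over simplices, transverse to the faces, with a map to
$E$ and a stable isomorphism $TW\oplus\nu\cong TP$. The equivalence takes a
transverse map to the inverse image of the zero section; see
\cite[Section 3]{mun1}. We use the Thom space model throughout.

\begin{defn}
$C_2(P_1,P_2;N)=QT(E;\nu-TP)$ and $C_3(P_1,P_2,P_3;N)=\Omega^2QT(E;\nu-TP)$.
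\end{defn}

The double loop space is the shift of index made in \cite{mun}, where a vertex of
$C_3$ is a manifold of dimension $p_1+p_2+p_3-2n+2$. Let $K$ be a point if $k=2$,
and the triangle $\{(s,t)\mid 0\le s\le t\le 1\}$ if $k=3$. Then $K/\partial K$ is
$S^0$ or $S^2$, so a based map $S^d\wedge K/\partial K\to T(E;\nu\oplus\mu)$ is a
point of $C_k$.

\begin{prop}\label{collapse}
Let $L\subset M$ be spaces and $\tau_0\in M$. Suppose given maps
$f^\tau\colon P\to N^k$ and $\Phi^\tau_r\colon P\times K\to N^k$, depending
continuously on $\tau\in M$ and $r\in I$, with $f^{\tau_0}=f$ and
$\Phi^\tau_0(x,\kappa)=f^\tau(x)$. Write $\Phi^\tau=\Phi^\tau_1$, and assume that
\begin{enumerate}
\item[(a)] $\Phi^\tau(P\times\partial K)$ misses $\Delta$ for all $\tau\in M$;
\item[(b)] $\Phi^\tau(P\times K)$ misses $\Delta$ for all $\tau\in L$.
\end{enumerate}
Then there are a point $Z\in C_k$, equal to the basepoint if $\tau_0\in L$, and a
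map $l\colon\hofiber(L\to M)\to\Omega_ZC_k$ with the following property. Put
\[
\Phi_\alpha(x,\kappa,u)=\Phi^{\alpha(u)}(x,\kappa),\qquad
Z_\alpha=\Phi_\alpha^{-1}(\Delta)\subset P\times K\times I.
\]
Call $\alpha$ \emph{transverse} if $\Phi_\alpha$ is smooth, and both it and its
restriction to $u=0$ are transverse to $\Delta$. For such $\alpha$, and likewise
for transverse families, $l(\alpha)$ is a Pontryagin--Thom map for the compact
manifold $Z_\alpha$, with the bundle data given by $D\Phi_\alpha$.
\end{prop}

\begin{proof}
Identify the interior of a closed tube about $\Delta$ with $\nu$. The norm on
$\nu$, extended by $\infty$, is a continuous function
$|\cdot|\colon N^k\to[0,\infty]$. Let $\rho(\tau)$ and $\delta(\tau)$ be the minima
of $|\Phi^\tau|$ on $P\times\partial K$ and on $P\times K$, where
$\min\emptyset=\infty$. They are continuous by compactness. Put
$\e_0=\min\{1,\delta(\tau_0)\}$ if $\tau_0\in L$, and $\e_0=1$ otherwise. By (a)
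and (b), the continuous function
\[
\e=\e(\alpha,u)=\min\{\e_0,\ \rho(\alpha(u)),\ 1-u+\delta(\alpha(1))\}
\]
is positive.

We define $l(\alpha)(u)\colon S^d\wedge K/\partial K\to T(E;\nu\oplus\mu)$. First
collapse $S^d$ onto $T(P;\mu)$. Given $v\in\mu_x$ and $\kappa\in K$, let
$y=\Phi_\alpha(x,\kappa,u)$. If $|y|\ge\e$, send $(v,\kappa)$ to the basepoint. If
$|y|\le\e$, send it to the vector $(y/\e,v)$ over $(x,\omega)\in E$. Here the Thom
space is formed from the product of the two unit disk bundles, and $\omega$ is the
concatenation of
\[
r\mapsto f^{\alpha(ru)}(x),\qquad r\mapsto\Phi_r^{\alpha(u)}(x,\kappa),\qquad
r\mapsto(1-r)y\in\nu .
\]
The two rules agree where $|y|=\e$, so the result is continuous in all variables.

By the choice of $\e$, the value is the basepoint when $\kappa\in\partial K$ or
$u=1$. At $u=0$ we get a map $Z$ independent of $\alpha$, which is constant if
$\tau_0\in L$. Finally, the inverse image of the zero section is $Z_\alpha$, and
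near it the $\nu$-coordinate of our map is a positive multiple of that of
$\Phi_\alpha$. This proves the last assertion.
\end{proof}

Suppose that $N=\RR^n$, that $\tau_0\in L$, and that $P\times K\times I$ has
dimension $(k-1)n$. Then $l(\alpha)$ represents a $0$-manifold. We write
$\#l(\alpha)$ for its number of points, counted with signs if $P$ is oriented and
modulo $2$ otherwise. The successive differences of the $k$ coordinates of
$\Phi_\alpha$ form a map of pairs
\[
\Psi_\alpha\colon(P\times K\times I,\partial)\to(\RR^{(k-1)n},\RR^{(k-1)n}-0),
\]
and
\begin{equation}\label{deg}
\#l(\alpha)=\deg\Psi_\alpha .
\end{equation}
Indeed, a small perturbation making $\Phi_\alpha$ transverse changes the collapse
by a homotopy, and afterwards both sides count the same points.

\section{Manifold Calculus}\label{calc}

Let $F$ be a contravariant functor from the open subsets of a manifold to spaces.
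By definition, $\T_2F(V)$ is the homotopy limit of $F$ over those open subsets of
$V$ which are disjoint unions of at most two open balls. One calls $F$ \emph{good}
if it takes isotopy equivalences to equivalences and increasing unions to homotopy
limits. It is \emph{polynomial of degree $\le2$} if, for pairwise disjoint closed
$A_0,A_1,A_2\subset V$, the cube $S\mapsto F(V-\bigcup_{m\in S}A_m)$ is homotopy
cartesian. We use one result of Weiss \cite[Theorems 5.1 and 6.1]{we}: if $F$ is
good and polynomial of degree $\le2$, then $F\to\T_2F$ is an equivalence.

\begin{defn}
Let $M$ be the space of tuples $\tau=(f_1,f_2,f_3,H_{12},H_{23},H_{31})$ of smooth
maps $f_i\colon P_i\to N$ and $H_{ij}\colon P_i\times P_j\times I\to N^2$, where
$H_{ij}$ is a homotopy from $f_i\times f_j$ to a map missing the diagonal. We
identify $\link(P_1,P_2,P_3;N)$ with the subspace on which the three homotopies are
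stationary.
\end{defn}

This is the model used in \cite{mun}. We include its justification.

\begin{prop}\label{model}
$M$ is equivalent to $\T_2\link(P_1,P_2,P_3;N)$, compatibly with the maps from
$\link(P_1,P_2,P_3;N)$.
\end{prop}

\begin{proof}
Define $M(V)$ in the same way for open $V=V_1\amalg V_2\amalg V_3$, where
$V_i\subset P_i$. By smooth approximation it is equivalent to the homotopy pullback
of
\[
\prod_i\map(V_i,N)\to\prod_{ij}\map(V_i\times V_j,N^2)\leftarrow
\prod_{ij}\map(V_i\times V_j,N^2-\Delta).
\]
Each factor is good. Each is polynomial of degree $\le2$, because two points cannot
meet three disjoint sets: the open sets $(V_i-A_m)\times(V_j-A_m)$ cover
$V_i\times V_j$, which is therefore the homotopy colimit of their intersections,
and similarly for $V_i$. Both properties pass to homotopy pullbacks, so
$M\to\T_2M$ is an equivalence.

It remains to see that $\link(V)\to M(V)$ is an equivalence when $V$ consists of at
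most two balls, for then so is $\T_2\link\to\T_2M$. If $V$ lies in one $P_i$, the
two spaces are equal. Otherwise, contracting the balls to their centers reduces the
map to the inclusion of $N^2-\Delta$ in the space of paths in $N^2$ that end in
$N^2-\Delta$. This is an equivalence.
\end{proof}

\section{Linking Manifolds and the Quadratic Obstruction}\label{quad}

\begin{proof}[Proof of Theorem \ref{one}]
Apply Proposition \ref{collapse} to the inclusion of $\link(P_1,P_2;N)$ in
$\map(P_1,N)\times\map(P_2,N)$, with $\Phi^\tau_r=f^\tau=f_1\times f_2$. Condition
(a) is vacuous, and (b) is the definition of a link map. For
$\alpha(u)=(f_{1,u},f_{2,u})$ we obtain the linking manifold
\[
Z_\alpha=\{(x_1,x_2,u)\mid f_{1,u}(x_1)=f_{2,u}(x_2)\}.
\]
Now let $N=\RR^{p_1+p_2+1}$ and let the basepoint be a link map. Then
$\Psi_\alpha=f_{1,u}(x_1)-f_{2,u}(x_2)$. Its degree is that of
$\Psi_\alpha/|\Psi_\alpha|$ on the boundary of $P\times I$, and the restrictions to
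the two ends are the Gauss maps whose degrees define the linking numbers. By
\eqref{deg}, $\#l_2(\alpha)=\operatorname{lk}\alpha(1)-\operatorname{lk}\alpha(0)$,
up to the orientation convention.
\end{proof}

The same count holds in $S^{p_1+p_2+1}$ when $p_1,p_2\ge1$. By Sard's theorem a
smooth $\alpha$ misses a point of the sphere, so $Z_\alpha$ can be computed in
Euclidean space.

\section{The Cubic Obstruction}

\subsection{Construction of the map}\label{construction}

Let $\tau\in M$ and $x=(x_1,x_2,x_3)\in P$. Suppressing $\tau$ and $x$ from the
notation, write
\[
y_i=f_i(x_i),\qquad H_{ij}(x_i,x_j,t)=(\g_{ij}(t),\g_{ji}(t)).
\]
This gives six paths in $N$, with $\g_{ij}(0)=y_i$ and $\g_{ij}(1)\ne\g_{ji}(1)$.
Let $g^{ij}_t$ be the isotopy that Lemma \ref{flow} assigns to $\g_{ij}$, and put
\[
a_t=(g^{21}_t)^{-1}g^{12}_t,\qquad b_t=(g^{32}_t)^{-1}g^{23}_t,\qquad
c_t=(g^{13}_t)^{-1}g^{31}_t,\qquad \phi_t=b_ta_tc_t .
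\]
All four are the identity at $t=0$. Since $g_1^{ij}y_i\ne g_1^{ji}y_j$, we have
\begin{equation}\label{ineq}
a_1y_1\ne y_2,\qquad b_1y_2\ne y_3,\qquad c_1y_3\ne y_1 .
\end{equation}
Define $\Phi^\tau\colon P\times K\to N^3$ by
\begin{equation}\label{phi}
\Phi^\tau(x,s,t)=\bigl(\phi_tc_1^{-1}y_1,\ b_1y_2,\ \phi_sy_3\bigr),\qquad
0\le s\le t\le1 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{two}, except for its last sentence]
By Proposition \ref{model}, it suffices to check the hypotheses of Proposition
\ref{collapse} for $\link\subset M$. Condition (a) follows from \eqref{ineq}:
\begin{itemize}
\item On the side $t=1$, the first two coordinates are $b_1a_1y_1\ne b_1y_2$.
\item On the side $s=0$, the last two coordinates are $b_1y_2\ne y_3$.
\item On the side $s=t$, the outer coordinates are $\phi_tc_1^{-1}y_1\ne\phi_ty_3$.
\end{itemize}
If $\tau$ is a link map, all six paths are constant and every isotopy is the
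identity. Then $\Phi^\tau=(y_1,y_2,y_3)\notin\Delta$, which is (b). The homotopy
from $f^\tau=f_1\times f_2\times f_3$ to $\Phi^\tau$ is
\[
\Phi^\tau_r(x,s,t)=\bigl(\phi_{rt}c_r^{-1}y_1,\ b_ry_2,\ \phi_{rs}y_3\bigr),
\]
and it is continuous in all variables by Lemma \ref{flow}.
\end{proof}

With more than three components, one obtains such a map for each triple by
forgetting the others.

\subsection{Comparison with Whitney circles and Whitney disks}\label{whitney}

In our notation, the manifold of \cite{mun} has the following three pieces for each
cyclic permutation $(h,i,j)$ of $(1,2,3)$:
\[
\begin{array}{llll}
W_{hij}: & \g_{hi}(s)=\g_{ih}(s), & \g_{ij}(t)=\g_{ji}(t), & (s,t)\in I^2;\\[2pt]
X_{1,(hi)j}: & y_j=\g_{hi}(s), & \g_{hi}(t)=\g_{ih}(t), & (s,t)\in K;\\[2pt]
X_{2,(hi)j}: & \g_{hi}(t)=\g_{ih}(t), & \g_{ih}(s)=y_j, & (s,t)\in K.
\end{array}
\]
A solution joins $y_1,y_2,y_3$ by segments of the paths $\g$, and this gives the
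map to $E$. The homotopies that patch the bundle data are left unspecified in
\cite{mun}, so a comparison needs a convention. We orient the disk formed by the
nine parameter regions. We read an equation comparing component $i$ with component
$j$ as the coordinate $v_i-v_j$ on $\nu$, after transport along the segments. These
readings agree along the seams.

\begin{prop}
With this convention, and with a link map as basepoint, $l_3$ is homotopic to the
map given by the manifold of \cite{mun}.
\end{prop}

\begin{proof}
Both constructions are carried out at each $x\in P$ separately. They therefore
extend to the space $M'\supset M$ in which the $y_i$ and $\g_{ij}$ may depend on
all of $x$. The role of $\link$ is taken by the subspace $L'$ where all six paths
are constant. Call a point of $M'$ \emph{straight} if every path except possibly
$\g_{21}$ is constant. We deform $M'$ into the straight points in two steps, each
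with a parameter $r\in I$. Throughout, the isotopies are those of the original
point.

First apply $(g^{12}_{rt})^{-1}$, $(g^{32}_{rt})^{-1}$ and $(g^{31}_{rt})^{-1}$ to
both coordinates of $H_{12}(t)$, $H_{23}(t)$ and $H_{31}(t)$ respectively. This
ends at the homotopies $(y_1,a_t^{-1}y_2)$, $(b_ty_2,y_3)$ and
$(y_3,c_t^{-1}y_1)$. Then, with $t'=r+(1-r)t$, take
\[
H_{12}(t)=\bigl(c_r^{-1}y_1,\ (b_{rt}a_tc_{rt})^{-1}b_ry_2\bigr),\quad
H_{23}(t)=(b_{t'}y_2,\ y_3),\quad H_{31}(t)=(y_3,\ c_{t'}^{-1}y_1).
\]
These start at the three points $c_r^{-1}y_1$, $b_ry_2$, $y_3$, and they end off
the diagonal by \eqref{ineq}. At $r=1$ they are straight. Both steps fix the
straight points, which include $L'$. So it is enough to compare the two
constructions on families of straight points.

For a straight point, write $\g=\g_{21}$ and $g=g^{21}$. Since $y_3\ne y_1,y_2$,
eight of the nine pieces are empty. The remaining one is
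$X_{2,(12)3}=\{y_1=\g(t),\ \g(s)=y_3\}$. On the other hand,
\[
\Phi^\tau=(g_t^{-1}y_1,\ y_2,\ g_s^{-1}y_3),\qquad
y_2=g_t^{-1}\g(t)=g_s^{-1}\g(s).
\]
Thus our two equations are those of $X_{2,(12)3}$, transported along $\g$ to $y_2$.
The manifolds coincide, and their bundle data correspond under this transport.
Slide the common endpoint of Munson's three paths along $\g$ to $y_2$. His path
from $y_1$ is then joined to ours by the homotopy
$r\mapsto g_{\lambda rt}^{-1}\,g_{(1-r+\lambda r)t}\,y_2$, $\lambda\in I$, which
fixes the endpoints. The same holds for $y_3$ with $s$ in place of $t$. Hence the
maps to $E$ correspond too.
\end{proof}

\subsection{Example: The Borromean Rings}\label{borr}

Let $N=\RR^n$, and let $ij$ range over $12,23,31$. Any maps $f_i\colon P_i\to\RR^n$
and $G_{ij}\colon P_i\times P_j\to\RR^n-0$ determine a point of $M$, with
\[
H_{ij}(t)=\bigl(y_i+t(G_{ij}-y_i+y_j),\ y_j\bigr).
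\]
These points form a subspace
\[
M_0\cong\prod_i\map(P_i,\RR^n)\times\prod_{ij}\map(P_i\times P_j,\RR^n-0),
\]
in which the link maps are given by $G_{ij}=y_i-y_j$. Straight-line homotopies,
keeping $f_i$ and $\g_{ij}(1)-\g_{ji}(1)$ fixed, make $M_0$ a strong deformation
retract of $M$.

\begin{lem}\label{euclid}
For a path $\alpha$ in $M_0$, put $\sigma=G_{12}+G_{23}+G_{31}$. Then
\[
\Psi_\alpha=\bigl(G_{12}-(1-t)\sigma,\ G_{23}-s\sigma\bigr).
\]
Its zeros correspond bijectively to the points $(x,u)$ at which
$G_{12},G_{23},G_{31}$ have the same direction. Where $\alpha$ is smooth, a zero is
regular if and only if the map of directions $P\times I\to(S^{n-1})^3$ is
transverse there to the diagonal.
\end{lem}

\begin{proof}
The isotopies $a_t,b_t,c_t$ are the translations by $t(G_{ij}-y_i+y_j)$, so
$\phi_t$ is translation by $t\sigma$. Hence
$\Phi^\tau=(y_3-G_{31}+t\sigma,\ y_3+G_{23},\ y_3+s\sigma)$, which gives the
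formula. It vanishes exactly when
$(G_{12},G_{23},G_{31})=((1-t)\sigma,\ s\sigma,\ (t-s)\sigma)$. For fixed $(s,t)$
the formula is linear in the three vectors, and it is surjective, as one sees on
the subspace $\sigma=0$. So its zero set in $(\RR^n-0)^3\times K$ is a regular
level set. This set projects diffeomorphically onto the manifold of triples with a
common direction, the inverse being $s=|G_{23}|/|\sigma|$,
$1-t=|G_{12}|/|\sigma|$. Both assertions follow.
\end{proof}

Now let $n=3$ and $P_i=S^1$. As in \cite{mun}, take the Borromean rings $B$ to be
\[
f_1=(0,\ 2\cos x_1,\ \sin x_1),\quad f_2=(\cos x_2,\ 0,\ 2\sin x_2),\quad
f_3=(2\cos x_3,\ \sin x_3,\ 0).
\]
Thus $f_i$ is an ellipse about $0$ in the plane $e_i^\perp$, where $e_1,e_2,e_3$ is
the standard basis. The basepoint is the unlink $U$ consisting of the constant maps
$e_1,e_2,e_3$. The next result completes the proof of Theorem \ref{two}.

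\begin{prop}
There is a path from $U$ to $B$ in $M$, and $\#l_3(\alpha)=\pm1$ for every such
path $\alpha$. Consequently $B$ is not link homotopic to $U$.
\end{prop}

\begin{proof}
We describe one path in $M_0$, running backwards from $B$ to $U$. The maps
$P_i\to\RR^3$ do not enter $\Psi_\alpha$, and we move them linearly. The $G_{ij}$
move in three stages, in whose formulas $f_i$ always denotes the ellipse above.

\emph{Stage 1.} Let $G_{ij}=rf_i-f_j$, with $r$ going from $1$ to $0$. This is
nonzero, because $f_j$ meets $e_i^\perp$ only at distance $2$ from the origin along
the short axis of $f_i$. At $r=1$ the three vectors sum to zero, so they have no
common direction. For $r<1$ we have $(r^3-1)f_1=r^2G_{12}+rG_{23}+G_{31}$, and
cyclically. A line through $0$ containing all the $G_{ij}$ would therefore contain
all the $f_i(x_i)$. It would lie in all three coordinate planes, which is
impossible.

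\emph{Stage 2.} Let $G_{ij}=-|f_j|\,w_j$, where
\[
w_j=\cos\theta\,\frac{f_j}{|f_j|}+\sin\theta\,e_j\in S^2,\qquad
0\le\theta\le\pi/2 .
\]
The $j$th coordinate of $w_j$ is $\sin\theta$. So $w_1=w_2=w_3=w$ forces
$w=\sin\theta\,(1,1,1)$ and $\sin\theta=1/\sqrt3$. Since $f_j/|f_j|$ is a
diffeomorphism onto the unit circle of $e_j^\perp$, there is exactly one solution
$(x,\theta)$. The diagonal of $(S^2)^3$ has codimension $4$, so transversality
means that a tangent vector $(\dot x,\dot\theta)$ with
$\dot w_1=\dot w_2=\dot w_3=\dot w$ must vanish. Taking coordinates again gives
$\dot w=\dot\theta\cos\theta\,(1,1,1)$. As $\dot w\perp w$, we get $\dot\theta=0$
and $\dot w=0$, and then $\dot x=0$.

\emph{Stage 3.} Move $G_{ij}$ linearly from $-|f_j|e_j$ to $e_i-e_j$. Its $j$th
coordinate stays negative, and it stays in the plane spanned by $e_i$ and $e_j$. So
the three vectors are nonzero and have no common direction.

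By Lemma \ref{euclid} and \eqref{deg}, this path has $\#l_3=\pm1$. Up to homotopy,
any other path from $U$ to $B$ differs from it by a loop in $M_0$ at $U$. Degrees
add under concatenation at a link map, so we must show that such loops have degree
zero. Since $M_0$ is a product, we may assume that the loop moves only one factor.
Then at least two of the $G_{ij}$ are constant vectors, and $\Psi_\alpha$ is
independent of one of $x_1,x_2,x_3$. It factors through a $5$-manifold with
boundary, so its degree is zero.

Finally, a link homotopy $\alpha$ from $U$ to $B$ would have $Z_\alpha=\emptyset$
by (b), and hence $\#l_3(\alpha)=0$.
\end{proof}

\end{document}
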